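\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bA{\mathbb{A}}
\newcommand\bT{\mathbb{T}}
\newcommand\bP{\mathbb{P}}
\newcommand\bE{\mathbb{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fj{\mathfrak{j}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Splitting-up of arbitrary order]
{Splitting-up of arbitrary order for stochastic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

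\begin{abstract}
We approximate the solution of the possibly degenerate stochastic
parabolic equation
$$
du=(Lu+f)\,dt+(M_ku+g_k)\circ dw^k,\qquad (t,x)\in(0,T]\times\bR^d,
$$
by solving its stochastic part and its deterministic part in turn on
the intervals of a grid. With $n$ equal steps the error is of order
$1/n$, and Gy\"ongy and Krylov expected that the method cannot be
accelerated. We prove that, for smooth data, the same method converges
faster than any power of $1/n$ if the grid is a suitable function of
the path of $w$. The grid does not depend on the equation, and neither
extrapolation nor backward steps are used. The reason is that every
finite family of iterated integrals of $(t,w)$ is reproduced exactly
by splitting-up on a random grid whose number of steps has all
moments. We also give a constructive version with equal time steps and
an extension to smooth solutions of fully nonlinear equations.
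\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy of the splitting-up method
for the Stratonovich equation
\begin{equation}\label{spde}
du=(Lu+f)\,dt+(M_ku+g_k)\circ dw^k,\qquad u(0)=u_0,
\end{equation}
on $(0,T]\times\bR^d$. Here $w=(w^1,\dots,w^{d_1})$ is a Wiener
process,
$$
L=a^{ij}D_{ij}+a^iD_i+a,\qquad M_k=\sigma_k^iD_i+c_k,
$$
and the matrix $(a^{ij})$ is nonnegative, possibly degenerate. The
main example is the Zakai equation of nonlinear filtering.

Let $P_h$ be the solution operator of $D_tv=Lv+f$ over time $h\geq0$,
and let $Q_{s,t}$ be that of $dv=(M_kv+g_k)\circ dw^k$ over $[s,t]$.
For a grid $\pi=\{0=\tau_0\leq\tau_1\leq\dots\leq\tau_\nu=T\}$ with
$\nu$ steps, the splitting-up approximation is
\begin{equation}\label{scheme}
u^\pi(0)=u_0,\qquad
u^\pi(\tau_i)=P_{\tau_i-\tau_{i-1}}Q_{\tau_{i-1},\tau_i}
u^\pi(\tau_{i-1}).
\end{equation}
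In filtering the two operators are the prediction and the correction
step, and both preserve positivity. Methods of this kind were studied
in \cite{BGR} and \cite{FL}. Gy\"ongy and Krylov \cite{GK1} proved that
with $n$ equal steps the error is of order $1/n$, and that this is
sharp. In \cite{GK2} they accelerated the splitting-up of deterministic
equations to any order by Richardson's method. They remarked there
that for stochastic equations acceleration is probably impossible.

Two classical barriers support this expectation. First, methods that
use $n$ values of $w$ have in general order at most one \cite{CC}, even
for scalar equations and sequentially chosen observation times
\cite{MG}. Second, a product of the flows of two operators with real
steps has order at most two, unless both flows are also run backward
\cite{Sh}, \cite{Su}, \cite{GoK}, and $P_h$ cannot be run backward.
Complex steps \cite{CCDV}, \cite{HO} overcome the second barrier for
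analytic semigroups, but are not available for general degenerate $L$.

Higher orders can be reached if iterated integrals of $w$ are used.
Stochastic Taylor schemes \cite{KP} do this, but for \eqref{spde} they
apply high powers of unbounded operators at every step. High order
discretizations of the likelihood functional in filtering are given in
\cite{CO}. Closest to our work is that of Foster, dos Reis and Strange
\cite{FRS}. Inspired by \cite{LV}, they regard a splitting as the
replacement of $(t,w)$ by another path, and they match some of the
iterated integrals of the two paths. In this way they construct
splittings of strong order $3/2$ for ordinary stochastic equations with
commuting noise, and of order three for the Langevin equation. The
convergence of splitting-up for rough equations is proved from a
similar point of view in \cite{FO}. We know of no earlier splitting
with forward steps and of arbitrary strong order.

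Our main result is that \eqref{scheme} itself is such a method, and
that only the grid has to be changed. There are grids $\pi_n$ with at
most $n$ steps, depending on the path of $w$ but not on the equation,
such that for smooth data
$$
u^{\pi_n}(T)-u(T)=O(n^{-\kappa})\quad\text{for every }\kappa,
$$
in all Sobolev norms and with all moments (Theorem \ref{universal}).
No commutativity or nondegeneracy is needed. For a fixed order $\kappa$
the construction is causal: the approximation at each time $jT/n$ uses
only the path up to that time (Theorem \ref{online}). Inside each
interval of length $T/n$, however, the grid looks ahead. Some
anticipation is necessary. For grids of stopping times the expectation
of \cite{GK2} is correct, and no linear combination of the
approximations has mean square order greater than one
(Theorem \ref{barrier}).

These results rest on a fact about the Wiener process alone
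(Theorem \ref{exact}). To \eqref{scheme} there corresponds a staircase
path, along which $w$ and the time advance alternately. We prove that
for a suitable grid this path has \emph{exactly} the same iterated
integrals as $(t,w)$, up to any prescribed length. If $w(t)$ is
replaced by $t$, this is impossible already for length three, and that
is the second barrier above (see Remark \ref{sheng}, and \cite{BBM} for
its meaning in control theory). So it is the noise that removes the
barrier. In the proof we show that, with positive probability, a piece
of the Wiener path is so shaped that moving a few grid points produces
any small discrepancy we wish. By scaling and independence, such a
piece is very likely to occur on a short subinterval. It is then used
to cancel the discrepancy accumulated everywhere else.

The grids are found by Brouwer's theorem, so we also give a
constructive version (Theorem \ref{newton}). There the time steps are
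equal, the operators $M_k$ are used one at a time, and the increments
of $w$ are slightly corrected by a geometrically convergent iteration.
If $L$ is split further, the weights of \cite{GK2} give any order. This
extends the acceleration theorem of \cite{GK2} to stochastic equations.
In \cite{GK2} the question of nonlinear equations is raised as well.
Theorem \ref{nonlinear} shows that the grids $\pi_n$ also serve for
smooth solutions of fully nonlinear equations with transport noise.

The results have the following limits. We count the steps of the
method, that is, the partial differential equations to be solved. The
path of $w$ and its iterated integrals are regarded as given, as in
filtering with continuous observation. This is why there is no conflict
with \cite{CC} and \cite{MG}. Our constants are not explicit, we have
made no numerical experiments, and we do not treat equations in
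domains.

The results for time independent coefficients are stated in
Section \ref{results}. In Section \ref{aux} we reduce the error
estimates to the matching of iterated integrals. The grids are
constructed in Section \ref{grids}, and the corrected increments in
Section \ref{increments}. Time dependent and nonlinear equations are
considered in Section \ref{ext}.

We finish with some notation. We write $D_i=\partial/\partial x^i$,
$D_{ij}=D_iD_j$, $D_t=\partial/\partial t$, and sum over repeated
coordinate and noise indices. The norm of $H^m=W^m_2(\bR^d)$ is
$\|\cdot\|_m$, and $H^\infty=\bigcap_mH^m$. For a finite dimensional
vector, $|\cdot|$ is the sum of the absolute values of the coordinates.
We put $[\zeta]_q=(\bE|\zeta|^q)^{1/q}$. The letters $N$ and
$\varepsilon$ denote positive constants, which may change from line to
line. They may depend on the data and on the fixed parameters, but not
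on the number of steps, the grid or the path.

\section{Formulation of the main results}\label{results}

\begin{assumption}[ellipticity of $L$]\label{ell}
We have $a^{ij}(x)\lambda^i\lambda^j\geq0$ for all
$x,\lambda\in\bR^d$.
\end{assumption}

\begin{assumption}[smoothness of the data]\label{smooth}
The data are nonrandom and depend only on $x$. The coefficients of $L$
and $M_k$ are bounded together with their derivatives of each order,
and $u_0,f,g_k\in H^\infty$.
\end{assumption}

Under these assumptions \eqref{spde} has a unique solution, which is
continuous in every $H^m$ and satisfies
\begin{equation}\label{apriori}
\bE\sup_{t\leq T}\|u(t)\|_m^q<\infty\quad\text{for all }m\geq0,\ q\geq1
\end{equation}
(see \cite{KR}, \cite{GGK}). The operators $Q_{s,t}$ are given by the
method of characteristics \cite{Ku}, for all $s\leq t$ outside a single
null set; we recall the formula in Section \ref{aux}. Hence
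\eqref{scheme} makes sense for every random grid.

\begin{theorem}\label{universal}
For every $n\geq1$ there is a grid $\pi_n$ on $[0,T]$ with at most $n$
steps, which is a measurable function of the path of $w$ alone, such
that the following holds. For every equation satisfying Assumptions
\ref{ell} and \ref{smooth}, and all integers $m\geq0$, $q\geq1$,
$\kappa\geq1$,
$$
\big[\,\|u^{\pi_n}(T)-u(T)\|_m\big]_q\leq Nn^{-\kappa},
$$
where $N$ is independent of $n$.
\end{theorem}

By Sobolev's embedding and the Borel--Cantelli lemma, the error and
all its derivatives are then almost surely $O(n^{-\kappa})$, uniformly
in $x$, for every $\kappa$.

Put $\delta=T/n$, $t_j=j\delta$ and $T_n=\{t_0,\dots,t_n\}$. We call
the intervals $[t_{j-1},t_j]$ \emph{blocks}.

\begin{theorem}\label{online}
For every integer $\kappa\geq1$ there are random grids
$\pi=\pi(n,\kappa)$ containing $T_n$ with the following properties.

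(i) The part of $\pi$ in a block is determined by the increments of $w$
in that block.

(ii) The numbers $\nu_1,\dots,\nu_n$ of steps in the blocks are
independent, with a common law which does not depend on $n$, and
$\bE\exp(\nu_1^\varepsilon)<\infty$.

(iii) Under Assumptions \ref{ell} and \ref{smooth}, for all $m\geq0$
and $q\geq1$,
$$
\big[\max_{t\in T_n}\|u^\pi(t)-u(t)\|_m\big]_q\leq N\delta^\kappa.
$$
\end{theorem}

The next theorem shows that the points of these grids cannot all be
stopping times.

\begin{theorem}\label{barrier}
Let $d=d_1=1$ and $g\in C_0^\infty(\bR)$, $g\neq0$. Consider the problem
$du=D_1u\,dt+g\,dw$, $u(0)=0$. There is $c>0$ such that
$$
\bE\Big\|\sum_jb_ju^{\pi^j}(T)-u(T)\Big\|_0^2\geq cn^{-2}
$$
for all constants $b_j$ and all grids $\pi^j$ of stopping times having
at most $n$ steps altogether.
\end{theorem}

\begin{proof}
Put $g_t=g(\cdot+T-t)$. Then $u(T)=\int_0^Tg_t\,dw(t)$ and
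$$
u^\pi(T)=\sum_ig_{\tau_{i-1}}\big(w(\tau_i)-w(\tau_{i-1})\big).
$$
So the linear combination equals $\int_0^T\tilde g_t\,dw(t)$, where
$\tilde g$ is predictable and is constant on each of at most $n$
intervals $I$ which partition $[0,T]$. There is $c_1>0$ such that
$\|g_t-g_s\|_0\geq c_1|t-s|$ on $[0,T]$. Hence
$$
\int_I\|g_t-\tilde g_t\|_0^2\,dt\geq
\frac1{2|I|}\int_I\int_I\|g_t-g_s\|_0^2\,ds\,dt\geq\frac{c_1^2|I|^3}{12}.
$$
It remains to use It\^o's isometry and $\sum|I|^3\geq T^3/n^2$.
\end{proof}

We now state the result on which Theorems \ref{universal} and
\ref{online} rest. Fix an integer $r\geq2$. Let $\bA$ be the algebra of
real polynomials in noncommuting letters $e_0,\dots,e_{d_1}$, in which
words longer than $r$ are set equal to zero. The coefficient of a word
$\alpha$ in $\gamma\in\bA$ is $\gamma^\alpha$, and $|\alpha|$ is the
length of $\alpha$. Let $\fg\subset\bA$ be the Lie algebra generated by
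the letters. Then $G=\exp\fg$ is a group, on which the logarithm and
the inversion are polynomial maps. We denote by $G_0$ the subgroup of
the elements which do not involve $e_0$. We write
$\Ad(\gamma)y=\gamma y\gamma^{-1}$ and $(\ad v)y=[v,y]$.

Let $W_{s,t}\in G_0$ and $S_{s,t}\in G$ be the solutions, for $t\geq s$,
of
$$
dW=We_k\circ dw^k,\qquad dS=Se_0\,dt+Se_k\circ dw^k,\qquad
W_{s,s}=S_{s,s}=1.
$$
Their coefficients are the iterated Stratonovich integrals of $w$ and
of $(t,w)$, respectively. We use the continuous versions
$W_{s,t}=W_{0,s}^{-1}W_{0,t}$ and $S_{s,t}=S_{0,s}^{-1}S_{0,t}$.

\begin{definition}
A grid $\pi=\{s=\tau_0\leq\dots\leq\tau_\nu=t\}$ is \emph{exact of
level} $r$ if
$$
S^\pi:=\prod_{i=1}^\nu W_{\tau_{i-1},\tau_i}
\exp\big((\tau_i-\tau_{i-1})e_0\big)=S_{s,t}.
$$
Products in $\bA$ are always ordered from left to right.
\end{definition}

An exact grid of level $r$ is exact of every lower level, and every
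grid is exact of level one.

\begin{theorem}\label{exact}
For every $r$ there is a grid on $[0,1]$, which is a measurable
function of $w$, is almost surely exact of level $r$, and whose number
of steps $\nu$ satisfies $\bE\exp(\nu^\varepsilon)<\infty$ for some
$\varepsilon=\varepsilon(r,d_1)>0$.
\end{theorem}

\begin{remark}\label{sheng}
For $r\geq3$ the number $\nu$ cannot be bounded. Indeed,
$\int_0^1(w^1(t)-t)^2\,dt$ is a linear combination of iterated
integrals of length three, so exactness implies
$$
\int_0^1(w^1(t)-t)^2\,dt
=\sum_i\int_{\tau_{i-1}}^{\tau_i}(w^1(\tau_i)-t)^2\,dt
\geq\frac1{12\nu^2}.
$$
The left-hand side is arbitrarily small with positive probability. For
the path $w^1(t)=t$ it vanishes, and no exact grid exists.
\end{remark}

Next we describe the constructive version. Let $\ell\geq1$ be an
integer. For $\xi=(\xi_i^k)\in\bR^{\ell d_1}$ put
$$
\Sigma(\xi)=\prod_{i=1}^\ell\exp(\xi_i^1e_1)\cdots
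\exp(\xi_i^{d_1}e_{d_1})\exp(e_0/\ell),\qquad
\psi(\xi)=\log\big(\Sigma(\xi)S_{0,1}^{-1}\big).
$$
The polynomial $\psi$ takes values in the space $\fh$ of the elements of
$\fg$ with zero coefficient at the word $e_0$. This space is the ideal
generated by $e_1,\dots,e_{d_1}$. We give it the scalar product in which
the words are orthonormal. Let $\xi^{(0)}$ be the vector of the
increments $w^k(i/\ell)-w^k((i-1)/\ell)$. Put
$\Lambda=\psi'(\xi^{(0)})$ and
\begin{equation}\label{iter}
\xi^{(j+1)}=\xi^{(j)}-\Lambda^*(\Lambda\Lambda^*)^{-1}\psi(\xi^{(j)}).
\end{equation}
One iteration costs at most $N\ell$ arithmetic operations. We say that
the iteration \emph{succeeds} if $|\xi^{(0)}|\leq\ell-1$, the operator
$\Lambda\Lambda^*$ is invertible on $\fh$, and
$|\xi^{(j+1)}-\xi^{(j)}|\leq2^{-j-1}$ for all $j\geq0$. Its limit $\xi$
then satisfies
\begin{equation}\label{limit}
\Sigma(\xi)=S_{0,1},\qquad|\xi|\leq\ell.
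\end{equation}

We apply \eqref{iter} to each of the $n$ Wiener processes
$\delta^{-1/2}(w(t_{j-1}+\delta\,\cdot)-w(t_{j-1}))$ and multiply the
limits by $\delta^{1/2}$. This gives corrected increments
$\xi_1,\dots,\xi_{n\ell}\in\bR^{d_1}$ for the step $h=\delta/\ell$.

Let $L=L_1+\dots+L_{d_0}$ and $f=f_1+\dots+f_{d_0}$. Let $P^{(j)}_t$,
$t\geq0$, be the solution operator of $D_tv=L_jv+f_j$, and let
$Q^{(k)}_t$, $t\in\bR$, be that of the first order equation
$D_tv=M_kv+g_k$. For integers $J\geq1$ put
$P_h^{[J]}=(P^{(d_0)}_{h/J}\cdots P^{(1)}_{h/J})^J$ and
$$
u^{[J]}(0)=u_0,\qquad
u^{[J]}(ih)=P_h^{[J]}Q^{(d_1)}_{\xi_i^{d_1}}\cdots Q^{(1)}_{\xi_i^1}
u^{[J]}((i-1)h).
$$
As in \cite{GK2}, let $b_0,\dots,b_{\kappa-1}$ be defined by
\begin{equation}\label{weights}
\sum_jb_j=1,\qquad\sum_jb_j2^{-ij}=0,\quad i=1,\dots,\kappa-1.
\end{equation}
If the iteration succeeds in all blocks, put
$v_n=\sum_jb_ju^{[2^j]}$. Otherwise put $v_n=0$.

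\begin{theorem}\label{newton}
Let Assumptions \ref{ell} and \ref{smooth} hold with each pair
$(L_j,f_j)$ in place of $(L,f)$. Let $\kappa\geq1$ be an integer,
$0<\mu\leq1/10$, $r=3\kappa+6$ and $\ell=\lceil n^\mu\rceil$. Then the
iteration succeeds in all blocks with probability at least
$1-N\exp(-n^\varepsilon)$, and for all $m\geq0$, $q\geq1$
$$
\big[\max_{t\in T_n}\|v_n(t)-u(t)\|_m\big]_q\leq N\delta^\kappa.
$$
\end{theorem}

\begin{remark}
The computation of $v_n$ takes at most $Nn^{1+\mu}$ steps. If $d_0=1$,
all the $u^{[J]}$ coincide and no linear combination is needed.
\end{remark}

\section{Auxiliary results}\label{aux}

In order to have linear operators only, we let all operators act on
pairs $(\varphi,\lambda)\in H^m\times\bR$, the free terms being
multiplied by $\lambda$. We identify $u$ with $(u,1)$, and keep the
notation $H^m$ and $\|\cdot\|_m$ for pairs. Put
$$
\cM_0(\varphi,\lambda)=(L\varphi+\lambda f,0),\qquad
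\cM_k(\varphi,\lambda)=(M_k\varphi+\lambda g_k,0).
$$
For a word $\alpha=e_{\alpha_1}\cdots e_{\alpha_j}$ and for
$\gamma\in\bA$ put
$$
\cM_\alpha=\cM_{\alpha_j}\cdots\cM_{\alpha_1},\qquad
\cT(\gamma)=\sum_{|\alpha|\leq r}\gamma^\alpha\cM_\alpha.
$$
For an operator $A$ we write $A=O(\rho)$ if for every $m$ there are
constants $m'$ and $N$ such that
$\|A\varphi\|_m\leq N\rho\|\varphi\|_{m'}$. By Taylor's formula,
\begin{equation}\label{taylorP}
P_h-\cT(\exp(he_0))=O(h^{r+1}),\qquad0\leq h\leq T.
\end{equation}
For nonrandom $s<t$ we also have the stochastic Taylor formula
\begin{equation}\label{tayloru}
\big[\,\|u(t)-\cT(S_{s,t})u(s)\|_m\big]_q\leq N(t-s)^{(r+1)/2}.
\end{equation}
Indeed, iteration of \eqref{spde} represents the difference as a sum of
$(r+1)$-fold Stratonovich integrals of the processes $\cM_\alpha u$. In
It\^o form this is a finite sum of iterated integrals of processes
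$\cM_\beta u$, in each of which the number of differentials $dw$ plus
twice the number of differentials $dt$ is at least $r+1$. Now
\eqref{tayloru} follows from \eqref{apriori} and the
Burkholder--Davis--Gundy inequality.

Since our grids anticipate, the approximations must be estimated path
by path. Put $p=5/2$. By a \emph{signal} we mean the lift to $G_0$ of a
geometric $p$-rough path in $\bR^{d_1}$. For a signal $X$ we write
$X_{s,t}=X_s^{-1}X_t$. We denote by $\|X\|_{s,t}$ the $p$-variation on
$[s,t]$ of its first two levels, in the Carnot--Carath\'eodory metric.
The iterated integrals of a Lipschitz path form a signal, for which
$\|X\|_{s,t}$ does not exceed the length of the path. We use the
following facts from \cite{FV}, Chapters 7, 9--11 and 13. Here and
below $K\geq1$ is a fixed constant, on which $N$ may depend.

\smallskip
(R1) The increment $X_{s,t}$ is also the increment of a Lipschitz
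signal of length at most $N\|X\|_{s,t}$.

(R2) Let $\|X\|_{s,t}\leq\rho\leq K$, and let $V_k$ be vector fields
which are bounded together with their derivatives of each order. Then
$dy=V_k(y)\,dX^k$ generates over $[s,t]$ a diffeomorphism $\Phi$. The
$C^l$ norms of $\Phi-\mathrm{id}$ and $\Phi^{-1}-\mathrm{id}$ are at
most $N$. If $\Phi'$ corresponds to a signal $X'$ with
$\|X'\|_{s,t}\leq\rho$ and $X'_{s,t}=X_{s,t}$, then
$\sup|\Phi-\Phi'|\leq N\rho^{r+1}$, since both maps have the same Euler
approximation of step $r$. The constants depend on the vector fields
only through bounds on finitely many derivatives.

(R3) Almost surely $W_{0,\cdot}$ is a signal, and the equations driven
by it are the Stratonovich equations. The variable
$$
\Xi=1+\sup_{0\leq s<t\leq T}(t-s)^{-2/5}\|W\|_{s,t}
$$
has all moments.
\smallskip

For a signal $X$, solve on $[s,t]$ the system
$$
d\chi=-\sigma_k(\chi)\,dX^k,\qquad d\zeta=c_k(\chi)\,dX^k,\qquad
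d\eta=e^{-\zeta}g_k(\chi)\,dX^k
$$
with initial value $(x,0,0)$. In terms of the final values, which are
functions of $x$, the solution operator of $dv=\cM_kv\,dX^k$ is
\begin{equation}\label{char}
Q^X_{s,t}(\varphi,\lambda)=
\big((e^\zeta(\varphi+\lambda\eta))\circ\chi^{-1},\lambda\big).
\end{equation}
We have $Q^X_{t,t'}Q^X_{s,t}=Q^X_{s,t'}$ and $Q^W=Q$.

\begin{lemma}\label{lemQ}
Let $\|X\|_{s,t}\leq\rho\leq K$. Then the norms of $Q^X_{s,t}$ and of
its inverse in $H^m$ are at most $N$, and
$Q^X_{s,t}-\cT(X_{s,t})=O(\rho^r)$.
\end{lemma}

\begin{proof}
Denote by $|\varphi|_{l,x}$ the $C^l$ norm of $\varphi$ on a ball about
$x$ of a fixed, sufficiently large radius. By Sobolev's embedding,
\begin{equation}\label{loc}
\int|\varphi|_{l,x}^2\,dx\leq N\|\varphi\|_{l+d}^2.
\end{equation}
We apply (R2) first to $(\chi,\zeta)$. Since $\zeta$ stays bounded, we
can cut off $e^{-\zeta}$ and apply (R2) to the whole system. The
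function $\eta$ is linear in $g=(g_k)$, and near $x$ it depends only on
the values of $g$ within distance $N$ of $x$. Hence each of its
derivatives at $x$ is bounded by $N|g|_{l,x}$ for some $l$. By
\eqref{loc} we get $\|\eta\|_m\leq N$, and the first assertion follows
from \eqref{char}.

Let $X'$ be the Lipschitz signal from (R1). Iterating the equation
$dv=\cM_kv\,dX'^k$, we get $Q^{X'}_{s,t}-\cT(X_{s,t})=O(\rho^{r+1})$.
When $X$ is replaced by $X'$, the functions $\chi$, $\chi^{-1}$ and
$\zeta$ change by at most $N\rho^{r+1}$, and $\eta(x)$ changes by at
most $N\rho^{r+1}|g|_{l,x}$. So the value at $x$ of the function in
\eqref{char} changes by at most
$N\rho^{r+1}(|\varphi|_{1,x}+|\lambda|\,|g|_{l,x})$. By \eqref{loc}, the
operator $A=Q^X_{s,t}-\cT(X_{s,t})$ satisfies
$\|A\varphi\|_0\leq N\rho^{r+1}\|\varphi\|_{m'}$. Also $A=O(1)$. It
remains to use the interpolation inequality
$$
\|A\varphi\|_m\leq
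N\|A\varphi\|_0^{r/(r+1)}\|A\varphi\|_{m(r+1)}^{1/(r+1)}.\qedhere
$$
\end{proof}

Let $\theta_0=0$, and let $\theta_{i+1}$ be the first time $t$ at which
$\|W\|_{\theta_i,t}=1$. Let $\vartheta$ be the least $i$ with
$\theta_i\geq T$. Such partitions are used in \cite{CLL}. The
differences $\theta_{i+1}-\theta_i$ are positive, independent and
identically distributed. Therefore
$\bP(\vartheta>i)\leq e^{\lambda T}(\bE e^{-\lambda\theta_1})^i$ for
every $\lambda>0$. Taking $\lambda$ large, we obtain
\begin{equation}\label{theta}
\bE N^\vartheta<\infty\quad\text{for every }N.
\end{equation}
We call a signal $X$ on $[0,T]$ \emph{admissible} if
$\|X\|_{s,t}\leq K$ whenever $\|W\|_{s,t}\leq1$. The next lemma gives
stability simultaneously for all grids. It uses the familiar removal of
the noise by its flow (see \cite{Ku}, \cite{CFO}).

\begin{lemma}\label{stab}
Let $X$ be admissible and $0\leq s_0\leq\dots\leq s_\nu\leq T$. Let
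each $A_i$ be one of the operators $P_{h_i}$, $P^{(j)}_{h_i}$, where
$h_i\geq0$ and $\sum_ih_i\leq d_0T$. Then
$$
\|A_\nu Q^X_{s_{\nu-1},s_\nu}\cdots A_1Q^X_{s_0,s_1}\varphi\|_m
\leq N^\vartheta\|\varphi\|_m.
$$
\end{lemma}

\begin{proof}
We may insert the points $\theta_i$ among the $s_i$, with factors
$P_0$. So it suffices to bound the product by $N$ when
$\|X\|_{s_0,s_\nu}\leq K$. Put $Q_i=Q^X_{s_0,s_i}$ and
$\tilde A_i=Q_i^{-1}A_iQ_i$. The product equals
$Q_\nu\tilde A_\nu\cdots\tilde A_1$.

Let $(\chi,\zeta,\eta)$ correspond to $Q_i$, and let, say,
$A_i=P_{h_i}$. Then $\tilde A_i$ is the solution operator over time
$h_i$ of $D_tv=\tilde L_iv+\lambda\tilde f_i$, where
$$
\tilde L_i\varphi=e^{-\zeta}
\big(L((e^\zeta\varphi)\circ\chi^{-1})\big)\circ\chi,\qquad
\tilde f_i=\tilde L_i\eta+e^{-\zeta}f\circ\chi.
$$
This is a second order operator with nonnegative leading matrix. By
(R2) and the proof of Lemma \ref{lemQ}, the $C^l$ norms of its
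coefficients and the norms $\|\tilde f_i\|_l$ are at most $N$ for each
$l$. Consequently $\tilde A_\nu\cdots\tilde A_1$ is the solution
operator, over a time at most $d_0T$, of a single degenerate parabolic
equation with data piecewise constant in time. The $H^m$ estimate for
such an equation involves only the length of the time interval and the
bounds on the derivatives in $x$ (\cite{KR}; \cite{GK2}, Theorem 3.1).
Hence this operator has norm at most $N$. So does $Q_\nu$, by
Lemma \ref{lemQ}.
\end{proof}

Define $u^{X,\pi}$ and $S^{X,\pi}$ as $u^\pi$ and $S^\pi$, with $X$ in
place of $W$. Moving the factors $X_{\tau_{i-1},\tau_i}$ to the right,
we find
\begin{equation}\label{factor}
S^{X,\pi}=\Big(\prod_{i=1}^\nu
\exp\big((\tau_i-\tau_{i-1})Y_{\tau_i}\big)\Big)X_{\tau_0,\tau_\nu},
\qquad Y_t=\Ad(X_{\tau_0,t})e_0.
\end{equation}

\begin{proposition}\label{error}
Let $X$ be a random signal, and let $\pi\supset T_n$ be a random grid
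with $\nu$ steps. Denote by $\pi^j$ the part of $\pi$ in the $j$th
block. Suppose that on an event $\Omega'$ the signal is admissible and
$$
S^{X,\pi^j}=S_{t_{j-1},t_j},\qquad
\|X\|_{t_{j-1},t_j}\leq K\Xi\delta^{2/5},\qquad j=1,\dots,n.
$$
Then
$$
\big[1_{\Omega'}\max_{t\in T_n}\|u^{X,\pi}(t)-u(t)\|_m\big]_q
\leq N\delta^{2r/5}[\nu]_{2q}.
$$
\end{proposition}

\begin{proof}
Put $\rho=K\Xi\delta^{2/5}+\delta$. We claim that on $\Omega'$ the
maximum is at most
\begin{equation}\label{pathwise}
N^\vartheta\Big(\nu\rho^r\sup_{t\leq T}\|u(t)\|_{m'}
+\sum_{j=1}^n\|u(t_j)-\cT(S_{t_{j-1},t_j})u(t_{j-1})\|_m\Big).
\end{equation}
Since $\nu\geq n$, the proposition then follows from H\"older's
inequality, \eqref{apriori}, \eqref{tayloru}, \eqref{theta} and (R3).
For $\rho\geq1$ the claim follows from Lemma \ref{stab}, so let
$\rho<1$.

Consider the $j$th block. Let $A_1,\dots,A_l$ be the operators $Q^X$
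and $P$ applied in it, in this order. Let $\gamma_1,\dots,\gamma_l$ be
the corresponding factors of $S^{X,\pi^j}$, and let
$\Gamma_i=\gamma_1\cdots\gamma_i$, $\Gamma_0=1$. The norm
$|\gamma|_{(\rho)}=\sum_\alpha\rho^{-|\alpha|}|\gamma^\alpha|$ is
submultiplicative. By (R1), the increments of $X$ in the block and
their inverses have norm at most $N$. Hence $|Y_t|_{(\rho)}\leq N/\rho$,
and by \eqref{factor}
\begin{equation}\label{partial}
|\gamma_i|_{(\rho)}+|\Gamma_i|_{(\rho)}\leq Ne^{N\delta/\rho}\leq N.
\end{equation}
The operator $\cT(\gamma_i)\cT(\Gamma_{i-1})-\cT(\Gamma_i)$ is the sum
of the terms $\Gamma_{i-1}^\alpha\gamma_i^\beta\cM_{\alpha\beta}$ with
$|\alpha|+|\beta|>r$, so it is $O(\rho^{r+1})$. Together with
\eqref{taylorP} and Lemma \ref{lemQ}, this gives
$$
B_i:=A_i\cT(\Gamma_{i-1})-\cT(\Gamma_i)=O(\rho^r).
$$
Since $\Gamma_l=S_{t_{j-1},t_j}$, the operator $U_j=A_l\cdots A_1$
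satisfies
$$
U_j=\cT(S_{t_{j-1},t_j})+\sum_{i=1}^lA_l\cdots A_{i+1}B_i.
$$
We substitute this into the identity
$$
u^{X,\pi}(t_{j'})-u(t_{j'})
=\sum_{j=1}^{j'}U_{j'}\cdots U_{j+1}\big(U_ju(t_{j-1})-u(t_j)\big)
$$
and apply Lemma \ref{stab}. There are $2\nu$ operators $B_i$
altogether, so we obtain \eqref{pathwise}.
\end{proof}

\section{Proof of Theorems \ref{exact}, \ref{online} and
\ref{universal}}\label{grids}

Let $\Delta_\lambda$ be the automorphism of $\bA$ which multiplies $e_0$
by $\lambda$ and the other letters by $\lambda^{1/2}$. When the time is
stretched by $\lambda$ and the path by $\lambda^{1/2}$, the elements
$W_{s,t}$, $S_{s,t}$ and $S^\pi$ are transformed by $\Delta_\lambda$.
For $\lambda\geq1$ we have $|\Delta_\lambda y|\leq\lambda^r|y|$.

We call events depending on an integer $\ell$ \emph{very likely} if
their complements have probability at most $N\exp(-\ell^\varepsilon)$.
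An intersection of polynomially many such events, with common
constants, is very likely. We say that a family of random variables has
\emph{bounded degree} if it lies in a fixed finite sum of Wiener
chaoses. This is so for the coefficients of all products of factors
$W_{s,t}$, $S_{s,t}$, $\exp(he_0)$ and $\exp((w^k(t)-w^k(s))e_k)$ with
nonrandom times, and for fixed polynomials in such products. For
variables of bounded degree all the norms $[\cdot]_q$ are equivalent,
and
\begin{equation}\label{hyper}
\bP(|\zeta|>\lambda[\zeta]_2)\leq N\exp(-\lambda^\varepsilon),
\qquad\lambda>0
\end{equation}
(see \cite{J}, Theorems 5.10 and 6.7).

We need a crude standard estimate for equal steps.

\begin{lemma}\label{crude}
Let $F_1,\dots,F_\ell$ be either the factors
$W_{(i-1)/\ell,i/\ell}\exp(e_0/\ell)$ or the $\ell$ factors of
$\Sigma(\xi^{(0)})$. Then
$[F_1\cdots F_i-S_{0,i/\ell}]_2\leq N\ell^{-1/2}$ for all $i\leq\ell$.
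\end{lemma}

\begin{proof}
The elements $F_i$ and $F_i'=S_{(i-1)/\ell,i/\ell}$ agree on the words
of length at most one. Their means agree on the words $e_je_k$ with
$j,k\geq1$. Hence, by scaling,
$$
[F_i-1]_2^2+|\bE F_i-1|+[F_i-F_i']_2\leq N\ell^{-1},\qquad
|\bE(F_i-F_i')|\leq N\ell^{-3/2}.
$$
The difference $R_i$ to be estimated satisfies
$R_i=R_{i-1}F_i+S_{0,(i-1)/\ell}(F_i-F_i')$, and $(F_i,F_i')$ is
independent of the past. So the mean square $m_i$ of the Euclidean norm
of $R_i$ satisfies
$$
m_i\leq(1+N\ell^{-1})m_{i-1}+N\ell^{-3/2}m_{i-1}^{1/2}+N\ell^{-2}
\leq(1+N\ell^{-1})m_{i-1}+N\ell^{-2}.
$$
This implies $m_i\leq N/\ell$.
\end{proof}

Let $\fj$ be the ideal of $\fg$ generated by the $[e_0,e_k]$, $k\geq1$.
It is invariant under $\Delta_\lambda$, and $\exp\fj$ is a normal
subgroup of $G$. Let $X$ be a continuous $G_0$-valued path on an
interval $[0,\tau]$ with $X_0=1$, and let $\pi$ be a grid on this
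interval. Put $Y_t=\Ad(X_t)e_0$ and define
$$
Z^\pi=\prod_i\exp\big((\tau_i-\tau_{i-1})Y_{\tau_i}\big),\qquad
D_tZ_t=Z_tY_t,\quad Z_0=1.
$$
We call
$$
\Psi(X,\pi)=\log(Z^\pi Z_\tau^{-1})
$$
the \emph{discrepancy}. It belongs to $\fj$, because $Y_t-e_0\in\fj$.
It is continuous in the points of $\pi$. It is also continuous in $X$
with respect to the supremum norm, uniformly in $\pi$. For
$X=W_{0,\cdot}$ we have $S_{0,t}=Z_tW_{0,t}$, since both sides solve the
same equation. Hence, by \eqref{factor},
\begin{equation}\label{disc}
S^\pi=\exp(\Psi(W,\pi))\,S_{0,\tau}.
\end{equation}

The next lemma is the main step. Its first part is a rank argument of a
kind usual in control theory (see \cite{Kr}).

\begin{lemma}\label{flex}
There are an integer $\nu_0$, a number $\rho_0>0$ and an event of
positive probability, determined by $w$ on $[0,1]$, on which the
following holds. For every $z\in\fj$ with $|z|\leq\rho_0$ there is a
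grid $\pi$ on $[0,1]$ with $\nu_0$ steps such that
$S^\pi=\exp(z)S_{0,1}$.
\end{lemma}

\begin{proof}
\emph{Step 1. A product of full rank.}
Put $v_k=e_k-\Ad(\exp e_0)e_k\in\fj$. Let $V$ be the span of the vectors
$\Ad(\gamma)v_k$, where $k\geq1$ and $\gamma$ runs over all finite
products of $\exp e_0,\dots,\exp e_{d_1}$, the empty product included.
The space $V$ is invariant under $\Ad(\exp e_j)=\exp(\ad e_j)$. Since
$\ad e_j$ is nilpotent, it is a polynomial in $\exp(\ad e_j)$.
Therefore $V$ is an ideal. Moreover,
$$
v_k=-\Big(1+\frac{\ad e_0}{2!}+\frac{(\ad e_0)^2}{3!}+\dots\Big)[e_0,e_k],
$$
and the inverse of the operator in parentheses is a polynomial in
$\ad e_0$. So $[e_0,e_k]\in V$, and $V=\fj$. Consequently, for each
fixed $\gamma'\in G$, the vectors $\Ad(\gamma'\gamma)v_k$ also span
$\fj$.

Let $l=\dim\fj$. We build a product of factors $\exp e_j$ in which $l$
of the factors $\exp e_0$ are marked. Suppose that a product $\gamma'$
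with $j-1<l$ marks, and independent vectors $z_1,\dots,z_{j-1}\in\fj$,
have been constructed. Choose $\gamma$ and $k_j$ so that
$z_j=\Ad(\gamma'\gamma)v_{k_j}$ is not in their span. Append to
$\gamma'$ the factors of $\gamma$, and then a marked factor $\exp e_0$.
After $l$ such steps, append one unmarked factor $\exp e_0$.

For $y\in[-1,1]^l$, let $\Phi(y)$ be this product with the $j$th marked
factor replaced by
$$
\exp(y_je_{k_j})\exp(e_0)\exp(-y_je_{k_j}),\qquad j=1,\dots,l
$$
(no summation). The function $\phi(y)=\log(\Phi(y)\Phi(0)^{-1})$ takes
values in $\fj$ and vanishes at $0$. Its partial derivatives at $0$ are
$z_1,\dots,z_l$. Hence $A=\phi'(0)$ maps $\bR^l$ bijectively onto $\fj$,
and we can fix $\rho\in(0,1]$ such that
\begin{equation}\label{lin}
|A^{-1}\phi(y)-y|\leq\rho/3\quad\text{for }|y|\leq\rho.
\end{equation}

Let $\nu_0$ be the number of factors $\exp e_0$ in the product. Let
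$\gamma_i\in G_0$ be the product of the factors $\exp e_k$, $k\geq1$,
which precede the $i$th of them in $\Phi(0)$. Put
$\gamma_i(y)=\gamma_i\exp(y_je_{k_j})$ if the $i$th factor $\exp e_0$
carries the $j$th mark, and $\gamma_i(y)=\gamma_i$ if it is unmarked.
As in \eqref{factor},
\begin{equation}\label{Phi}
\Phi(y)=\Big(\prod_{i=1}^{\nu_0}\exp\big(\Ad(\gamma_i(y))e_0\big)\Big)
\gamma_{\nu_0}.
\end{equation}

\emph{Step 2. A path with narrow spikes.}
For $0<h<1/2$ we define a piecewise linear path in $\bR^{d_1}$ on
$[0,\nu_0]$, with signal $X^h$. On $[i-1,i-1+h]$ it runs through the
unit coordinate segments which correspond to the factors between the
$(i-1)$th and the $i$th factor $\exp e_0$. It then rests until time
$i-h$, so that $X^h=\gamma_i$ there.

If the $i$th factor $\exp e_0$ is unmarked, the path also rests on
$[i-h,i]$, and we put $\tau_i(y)=i$. If it carries the $j$th mark, then
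on the three thirds of $[i-h,i]$ the path moves linearly along the
$k_j$th axis by $-1$, $2$ and $-1$. In this case let $\tau_i(y)$ be the
time in the middle third at which the displacement equals $y_j$.

In both cases $X^h_i=\gamma_i$ and $X^h_{\tau_i(y)}=\gamma_i(y)$.
Together with $\tau_0=0$, the points $\tau_i(y)$ form a grid $\pi(y)$
on $[0,\nu_0]$, which depends continuously on $y$. Let $h\to0$. Then
$X^h$ stays bounded, and all the steps of $\pi(y)$ tend to $1$. By
\eqref{Phi},
$$
Z^{\pi(y)}\to\Phi(y)\gamma_{\nu_0}^{-1},\qquad
Z_{\nu_0}\to\Phi(0)\gamma_{\nu_0}^{-1},
$$
uniformly in $y$. Thus $\Psi(X^h,\pi(y))\to\phi(y)$ uniformly. We fix
$h$ so small that
\begin{equation}\label{close}
\big|A^{-1}\big(\Psi(X,\pi(y))-\phi(y)\big)\big|\leq\rho/3
\quad\text{for }|y|\leq\rho,
\end{equation}
for all $X$ in some neighbourhood of $X^h$ in the supremum norm.

\emph{Step 3. The Wiener path.}
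By the support theorem (see \cite{LQZ}, \cite{FV}), the path
$W_{0,\cdot}$ belongs to this neighbourhood with positive probability.
On this event let $z\in\fj$ and $|A^{-1}z|\leq\rho/3$. By \eqref{lin}
and \eqref{close}, the continuous map
$$
y\mapsto y-A^{-1}\big(\Psi(W,\pi(y))-z\big)
$$
takes the ball $\{|y|\leq\rho\}$ into itself. By Brouwer's theorem it
has a fixed point, at which $\Psi(W,\pi(y))=z$. In view of
\eqref{disc}, this proves the assertion on $[0,\nu_0]$. Scaling carries
it over to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\nu\leq\infty$ be the least number of steps of an exact grid. For
a given number of steps, the exact grids are the zeros of a function on
a compact simplex, which is continuous in the grid and measurable in
the path. Therefore $\nu$ is measurable, and so is the
lexicographically first exact grid with $\nu$ steps. It remains to
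estimate $\nu$.

Take an integer $R\geq1$, and put $\ell=R^{2r+2}$ and
$I_j=[(j-1)/R,j/R]$. Call $I_j$ \emph{good} if the path on $I_j$,
rescaled to $[0,1]$, belongs to the event of Lemma \ref{flex}. These
events are independent and have the same probability $p_0>0$.

Let $\pi_j^-$ and $\pi_j^+$ be the grids with step $1/\ell$ on the parts
of $[0,1]$ to the left and to the right of $I_j$. Put
$$
z_j=\log\Big((S^{\pi_j^-})^{-1}S_{0,1}(S^{\pi_j^+})^{-1}
S_{(j-1)/R,j/R}^{-1}\Big).
$$
If $S^{\pi_j^-}$ and $S^{\pi_j^+}$ are replaced by $S_{0,(j-1)/R}$ and
$S_{j/R,1}$, the right-hand side becomes zero. By \eqref{disc} and the
normality of $\exp\fj$, it follows that $z_j\in\fj$. By
Lemma \ref{crude}, the stationarity of the increments and the
equivalence of moments, it also follows that
$[z_j]_2\leq N\ell^{-1/2}$. Thus $[\Delta_Rz_j]_2\leq N/R$, and by
\eqref{hyper}
$$
\bP\big(\max_j|\Delta_Rz_j|>\rho_0\big)\leq N\exp(-R^\varepsilon).
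$$

Suppose that $I_j$ is good and $|\Delta_Rz_j|\leq\rho_0$. The
conclusion of Lemma \ref{flex} holds for all small $z$ at once, so it
applies to the random vector $\Delta_Rz_j$. It gives a grid $\pi$ on
$I_j$ with $\nu_0$ steps such that $S^\pi=\exp(z_j)S_{(j-1)/R,j/R}$. By
the definition of $z_j$,
$$
S^{\pi_j^-}S^\pi S^{\pi_j^+}=S_{0,1}.
$$
So the three grids together form an exact grid. We have proved that
$$
\bP(\nu>R^{2r+2}+\nu_0)\leq(1-p_0)^R+N\exp(-R^\varepsilon)
$$
for all $R$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{online}]
Take $r=3\kappa+6$, and use in each block the rescaled grid of
Theorem \ref{exact}. Then (i) and (ii) hold, and the total number of
steps satisfies $[\nu]_{2q}\leq Nn$. Proposition \ref{error} with $X=W$
bounds the error by $N\delta^{2r/5-1}\leq N\delta^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Divide $[0,T]$ into $R=\lfloor n^{1/2}\rfloor$ equal blocks. In each
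block consider the grids with $R$ steps, some of which may have length
zero. Find the highest level, not exceeding $R$, for which one of them
is exact, and take the lexicographically first such grid. This defines
$\pi_n$.

Fix $r$, and let $\Omega'$ be the event that the grids in all blocks
are exact of level $r$. By Theorem \ref{exact}, its complement has
probability at most $N\exp(-R^\varepsilon)$. On $\Omega'$ we use
Proposition \ref{error}, with $R$ in place of $n$. On the complement we
use Lemma \ref{stab}, \eqref{theta}, \eqref{apriori} and the
Cauchy--Schwarz inequality. We obtain
$$
\big[\,\|u^{\pi_n}(T)-u(T)\|_m\big]_q
\leq NR^{2-2r/5}+N\exp(-R^\varepsilon).
$$
Since $r$ is arbitrary and $\pi_n$ does not depend on it, the theorem
is proved.
\end{proof}

\section{Proof of Theorem \ref{newton}}\label{increments}

Put $V_t(v)=\Ad(S_{0,t})v$, and define a symmetric operator $C$ on
$\fh$ by
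$$
(Cy,y)=\sum_{k=1}^{d_1}\int_0^1(y,V_t(e_k))^2\,dt.
$$
This is a form of the Malliavin matrix of $S_{0,1}$. The first part of
the following proof is the classical argument for its invertibility.

\begin{lemma}\label{gram}
The events $\{C\geq\ell^{-1/10}\}$ are very likely.
\end{lemma}

\begin{proof}
We have $dV(v)=V([e_0,v])\,dt+V([e_k,v])\circ dw^k$. Along a suitable
sequence of partitions, the covariations of $V(v)$ with $w^k$ and the
Stratonovich integrals of $V(v)$ are almost surely uniform limits of
their Riemann sums. By linearity this holds for all $v$ at once. Fix
such a path and a vector $y\in\fh$. The space of all $v\in\fh$ for which
$(y,V_t(v))\equiv0$ is invariant under $\ad e_k$, $k\geq1$, as one sees
by taking covariations. For such $v$ the Stratonovich integrals in the
equation for $(y,V(v))$ vanish, so the space is invariant under
$\ad e_0$ as well. If $(Cy,y)=0$, this ideal contains
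$e_1,\dots,e_{d_1}$ and hence equals $\fh$. Taking $t=0$, we get $y=0$.
So $C$ is almost surely invertible, and $\bP(C\geq c)\geq1/2$ for some
$c>0$.

Divide $[0,1]$ into $R$ equal intervals. By scaling,
$$
C=\sum_{j=1}^RA_jC_jA_j^*,\qquad A_j=\Ad(S_{0,(j-1)/R})\Delta_{1/R},
$$
where the $C_j$ are independent copies of $C$. By \eqref{hyper}, the
Euclidean operator norms of all the $A_j^{-1}$ are at most $R^{r+1}$,
except with probability $N\exp(-R^\varepsilon)$. Therefore
$C\geq cR^{-2r-2}$, except with probability
$2^{-R}+N\exp(-R^\varepsilon)$. It remains to take for $R$ the integer
part of a small power of $\ell$.
\end{proof}

\begin{lemma}\label{success}
It is very likely that the iteration \eqref{iter} succeeds.
\end{lemma}

\begin{proof}
Put $\Lambda^+=\Lambda^*(\Lambda\Lambda^*)^{-1}$. We show first that
the following events are very likely:

(a) $|\xi^{(0)}|\leq\ell-1$ and $|\psi(\xi^{(0)})|\leq\ell^{-2/5}$;

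(b) all second partial derivatives of $\psi$ are bounded by
$\ell^{1/10}$ on the set $\{|\xi-\xi^{(0)}|\leq1\}$;

(c) $\Lambda^+$ exists and $|\Lambda^+y|\leq\ell^{1/10}|y|$ for all
$y\in\fh$.

For (a) this follows from Lemma \ref{crude}, \eqref{hyper} and the
Gaussian tails of the increments.

Order the pairs $\iota=(i,k)$ as they occur in $\Sigma$. Let
$\Gamma_\iota(\xi)$ be the product of the factors preceding
$\exp(\xi_i^ke_k)$. Then
\begin{equation}\label{der}
\partial\Sigma/\partial\xi_i^k=
\big(\Ad(\Gamma_\iota(\xi))e_k\big)\Sigma(\xi),
\end{equation}
and a second derivative has two such factors in front of $\Sigma$. As
in \eqref{factor}, every partial product at $\xi$ is obtained from its
value at $\xi^{(0)}$ by multiplying on the left by a product of factors
$$
\exp\big((\xi-\xi^{(0)})_i^k\Ad(\Gamma_\iota(\xi^{(0)}))e_k\big).
$$
In the expansion of this product, the terms of degree greater than $r$
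in $\xi-\xi^{(0)}$ vanish. So, for $|\xi-\xi^{(0)}|\leq1$, the second
derivatives of $\psi$ are bounded by a fixed polynomial in $|S_{0,1}|$
and in the largest norm of the partial products at $\xi^{(0)}$. Now (b)
follows from Lemma \ref{crude} and \eqref{hyper}.

By \eqref{der} and Lemma \ref{crude}, the column of $\Lambda$ with index
$(i,k)$ differs from $V_t(e_k)$ by at most $N\ell^{-1/2}$ in the norm
$[\cdot]_2$, for all $t\in[(i-1)/\ell,i/\ell]$. Thus
$[\ell^{-1}\Lambda\Lambda^*-C]_2\leq N\ell^{-1/2}$. By \eqref{hyper} and
Lemma \ref{gram}, it is very likely that
$\Lambda\Lambda^*\geq\ell^{9/10}/2$. Then the Euclidean norm of
$\Lambda^+y$ is at most $N\ell^{-9/20}|y|$. Hence
$|\Lambda^+y|\leq N\ell^{1/20}|y|$, which gives (c) for large $\ell$.

Let (a)--(c) hold. After the substitution $\xi=\xi^{(0)}+\Lambda^+y$,
\eqref{iter} is the iteration of the map
$y\mapsto y-\psi(\xi^{(0)}+\Lambda^+y)$, started at $0$. On the ball
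$\{|y|\leq2\ell^{-2/5}\}$, the derivative
$(\Lambda-\psi'(\xi))\Lambda^+$ of this map has norm at most
$\ell^{3/10}|y|\leq2\ell^{-1/10}$. For large $\ell$ this is at most
$1/2$, and by (a) the map is a contraction of the ball into itself.
Therefore
$$
|\xi^{(j+1)}-\xi^{(j)}|\leq\ell^{-3/10}2^{-j}\leq2^{-j-1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{newton}]
Let $\Omega'$ be the event that the iteration succeeds in all blocks.
The estimate of its probability follows from Lemma \ref{success}. By
\eqref{apriori}, it suffices to estimate the error on $\Omega'$.

Let $\pi$ be the grid with step $h$. Let $X$ be the signal of the path
which on $[(i-1)h,ih]$ moves successively by
$\xi_i^1,\dots,\xi_i^{d_1}$ along the coordinate axes. By \eqref{limit},
we have $S^{X,\pi^j}=S_{t_{j-1},t_j}$, and the length of the path in
each block is at most $\ell\delta^{1/2}\leq N\delta^{2/5}$. Setting
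$e_0=0$, we see that $X$ and $W$ have the same increments between the
points of $T_n$.

Given a partition of $[s,t]$, cut each of its intervals at the first
and the last point of $T_n$ that it contains. On the middle pieces the
increments of $X$ are those of $W$. Each of the other pieces lies in
one block. Therefore
$$
\|X\|_{s,t}^p\leq3^{p-1}\big(\|W\|_{s,t}^p+n(N\delta^{2/5})^p\big)
\leq N(\|W\|_{s,t}^p+1),
$$
and $X$ is admissible with a nonrandom $K$. Since $n\ell\leq n^2$ and
$2r/5-2\geq\kappa$, Proposition \ref{error} gives
\begin{equation}\label{first}
\big[1_{\Omega'}\max_{t\in T_n}\|u^{X,\pi}(t)-u(t)\|_m\big]_q
\leq N\delta^\kappa.
\end{equation}

It remains to compare $v_n$ with $u^{X,\pi}$. Let
$J\in\{1,2,4,\dots,2^{\kappa-1}\}$. By the Baker--Campbell--Hausdorff
formula, the Taylor series of $P_h^{[J]}$ in $h$ is
$\exp(h\cM_0+\sum_{s\geq1}h^{s+1}J^{-s}E_s)$. Here the $E_s$ are
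polynomials in the generators of the $P^{(j)}$ and do not depend on
$J$. Hence
\begin{equation}\label{defect}
B:=P_h^{[J]}-P_h=\sum_{s=1}^{\kappa-1}h^{s+1}B_s(1/J)+O(h^{\kappa+1}),
\end{equation}
where $B_s$ is a polynomial of degree at most $s$ without constant
term. In particular, $B=O(h^2)$.

In the product which defines $u^{[J]}(t)$ we write $P_h^{[J]}=P_h+B$
and expand, starting from the first step. In each term we stop
expanding as soon as $\kappa$ factors $B$ have appeared. The term
without $B$ is $u^{X,\pi}(t)$. There are at most $(T/h)^l$ terms with
$l$ factors $B$, and Lemma \ref{stab} applies to the products before,
between and after these factors. So the terms with $l=\kappa$
contribute at most $N^\vartheta h^\kappa$ in $H^m$.

In the terms with $1\leq l<\kappa$ only the factors $B$ depend on $J$,
and we substitute \eqref{defect} for them. The terms containing a
remainder contribute at most $N^\vartheta h^\kappa$. For given
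$s_1,\dots,s_l$ with sum $s$, the terms containing
$B_{s_1},\dots,B_{s_l}$ add up to a polynomial in $1/J$ of degree at
most $s$ without constant term. Its norm is at most $N^\vartheta h^s$.
If $s<\kappa$, this polynomial disappears from $v_n$ by
\eqref{weights}. Thus
$$
\max_{t\in T_n}\|v_n(t)-u^{X,\pi}(t)\|_m\leq N^\vartheta h^\kappa
\quad\text{on }\Omega'.
$$
Together with \eqref{theta} and \eqref{first}, this proves the theorem.
\end{proof}

\section{The case of time dependent and of nonlinear equations}\label{ext}

Suppose first that the coefficients and the free terms of \eqref{spde}
depend also on $t\in\bR$. In the $i$th step of \eqref{scheme} we now
freeze the time variable of $M_k$ and $g_k$ at $\tau_{i-1}$, and we
solve $D_tv=L(t)v+f(t)$ on $[\tau_{i-1},\tau_i]$.

\begin{theorem}\label{time}
Let $(a^{ij})\geq0$ on $\bR^{1+d}$, and let the coefficients be bounded
together with their derivatives of each order in $(t,x)$. Let
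$f,g_k\in H^\infty(\bR^{1+d})$ and $u_0\in H^\infty$. Then Theorems
\ref{universal} and \ref{online} remain true with the same grids.
\end{theorem}

\begin{proof}
Regard the time variable of the data as a new space variable $s$.
Consider on $\bR^{1+d}$ the time independent equation with the
operators $L(s)-\partial/\partial s$ and $M_k(s)$, the free terms $f(s)$
and $g_k(s)$, and the initial value $\phi(s)u_0(x)$. Here
$\phi\in C_0^\infty(\bR)$ and $\phi(0)=1$. The traces of its solution
and of its splitting-up approximation at time $t$ on the hyperplane
$s=t$ are $u(t)$ and $u^\pi(t)$. It remains to apply the two theorems
with $m+1$ in place of $m$, and the trace theorem.
\end{proof}

Finally, consider on the torus $\bT^d$ the equation
\begin{equation}\label{nl}
du=F(x,u,Du,D^2u)\,dt+\sigma_k^i(x)D_iu\circ dw^k,\qquad u(0)=u_0.
\end{equation}

\begin{assumption}\label{nlass}
The functions $F$ and $\sigma_k^i$ are infinitely differentiable, and
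$F$ is nondecreasing in its matrix argument. Equation \eqref{nl} has an
adapted solution whose paths are continuous on $[0,T]$ with values in
$C^\infty(\bT^d)$.
\end{assumption}

In \eqref{scheme} we now understand $P_h\varphi$ as the value at time
$h$ of a continuous viscosity solution of $D_tv=F(x,v,Dv,D^2v)$,
$v(0)=\varphi$. We suppose that the solutions needed for the scheme
exist. They need not be smooth or unique.

\begin{theorem}\label{nonlinear}
Let Assumption \ref{nlass} hold, and let $\pi_n$ be the grids of
Theorem \ref{universal}. Then almost surely, for every $\kappa$,
$$
\lim_{n\to\infty}n^\kappa\sup_x|u^{\pi_n}(T,x)-u(T,x)|=0.
$$
\end{theorem}

\begin{proof}
We write $\Phi[\varphi]$ for a smooth function of $x$ and of finitely
many derivatives of $\varphi$ at $x$. Put $I[\varphi]=\varphi$,
$F_0=F$, $F_k[\varphi]=\sigma_k^iD_i\varphi$, and
$$
(V_j\Phi)[\varphi]=\frac d{ds}\Phi\big[\varphi+sF_j[\varphi]\big]
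\Big|_{s=0},\qquad V_\alpha=V_{\alpha_1}\cdots V_{\alpha_l}.
$$
We now define
$\cT(\gamma)\varphi=\sum_{|\alpha|\leq r}\gamma^\alpha
(V_\alpha I)[\varphi]$. On $G_0$ this agrees with the previous
definition.

Let $\varphi$ lie in a bounded subset of $C^\infty(\bT^d)$, and let
$\gamma\in G$ satisfy $|\gamma|_{(\rho)}\leq N$, where $\rho\leq1$. Then
\begin{equation}\label{lie}
\sup_x\Big|\Phi[\cT(\gamma)\varphi]
-\sum_{|\alpha|\leq r}\gamma^\alpha(V_\alpha\Phi)[\varphi]\Big|
\leq N\rho^{r+1}.
\end{equation}
This is the substitution rule for Lie series (cf.\ \cite{HLW},
Section III.5). To verify it, write
$\gamma^\alpha=\rho^{|\alpha|}\tilde\gamma^\alpha$, where
$\tilde\gamma\in G$ is bounded. By Taylor's formula it suffices to
compare the two expressions as power series in $\rho$, modulo
$\rho^{r+1}$. Since $\log\tilde\gamma\in\fg$, the operator
$\sum\rho^{|\alpha|}\tilde\gamma^\alpha V_\alpha$ is, modulo
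$\rho^{r+1}$, the exponential of a vector field which commutes with the
$D_i$ and annihilates functions of $x$. It therefore commutes with the
$D_i$ and with substitution into smooth functions, which is the
required identity.

Fix $r\geq6$, and put $R=\lfloor n^{1/2}\rfloor$, $\delta=T/R$,
$t_j=j\delta$ and $\rho=\Xi\delta^{2/5}+\delta$. By It\^o's formula,
$d\Phi[u]=(V_0\Phi)[u]\,dt+(V_k\Phi)[u]\circ dw^k$. Hence the proof of
\eqref{tayloru} applies, if we stop the integrands when a sufficiently
high $C^l$ norm of $u$ reaches a given level. We let this level tend to
infinity and use Sobolev's embedding, Theorem \ref{exact} and the
Borel--Cantelli lemma. We find that almost surely, for all large $R$,
the grids in all blocks are exact of level $r$, $\rho\leq1$, and
\begin{equation}\label{jump}
\max_j\sup_x|u(t_j)-\cT(S_{t_{j-1},t_j})u(t_{j-1})|
\leq\delta^{r/2}\leq\rho^r.
\end{equation}
Fix such a path. From now on the constants may depend on it.

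We use the notation $\gamma_i$, $\Gamma_i$ from the proof of
Proposition \ref{error}. In the $j$th block we compare the
approximation, after $i$ operators have been applied, with
$z_i=\cT(\Gamma_i)u(t_{j-1})$. Denote by $E_i$ their distance in the
supremum norm. By \eqref{partial}, the $z_i$ are bounded in
$C^\infty(\bT^d)$.

Suppose that the $i$th operator is a stochastic one, $Q$. It is an
isometry for the supremum norm. Lemma \ref{lemQ}, whose proof applies
on the torus, and \eqref{lie} with $\Phi=V_\beta I$ give
$\sup|Qz_{i-1}-z_i|\leq N\rho^r$. Hence $E_i\leq E_{i-1}+N\rho^r$.

Suppose that the $i$th operator is $P_h$. Put
$$
z(t)=\cT(\Gamma_{i-1}\exp(te_0))u(t_{j-1}),\qquad0\leq t\leq h.
$$
By \eqref{lie} with $\Phi=F=V_0I$, we have $|D_tz-F[z]|<N_1\rho^r$ for
a constant $N_1$. Let $N_2$ bound $|F_u(x,z+c,Dz,D^2z)|$ for $|c|\leq1$,
and put
$$
c(t)=e^{N_2t}\big(E_{i-1}+N_1\rho^r(1+t)\big).
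$$
As long as $c\leq1$, the functions $z+c$ and $z-c$ are a strict
classical supersolution and a strict classical subsolution. Initially
the viscosity solution lies strictly between them, and by its
definition it cannot touch either of them for the first time. Hence
$E_i\leq e^{N_2h}(E_{i-1}+N\rho^r)$, provided that $c(h)\leq1$.

At the end of a block, \eqref{jump} adds at most $\rho^r$ to the
distance. There are at most $2R^2$ operators, and the lengths $h$ add
up to $T$. Since $R^2\rho^r\to0$, induction shows that for large $R$
the condition $c\leq1$ is never violated, and that
$$
\sup_x|u^{\pi_n}(T,x)-u(T,x)|\leq NR^2\rho^r\leq NR^{2-2r/5}.
$$
As $r$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} K. Beauchard, A. Busnot Laurent and F. Marbach,
\emph{Control theory and splitting methods}, arXiv:2407.02127.

\bibitem{BGR} A. Bensoussan, R. Glowinski and A. R\u{a}\c{s}canu,
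\emph{Approximation of the Zakai equation by the splitting up method},
SIAM J. Control Optim. 28 (1990), 1420--1431.

\bibitem{CFO} M. Caruana, P. Friz and H. Oberhauser,
\emph{A (rough) pathwise approach to a class of non-linear stochastic
partial differential equations}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 28 (2011), 27--46.

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons,
\emph{Integrability and tail estimates for Gaussian rough differential
equations}, Ann. Probab. 41 (2013), 3026--3050.

\bibitem{CCDV} F. Castella, P. Chartier, S. Descombes and G. Vilmart,
\emph{Splitting methods with complex times for parabolic equations},
BIT 49 (2009), 487--508.

\bibitem{CC} J. M. C. Clark and R. J. Cameron,
\emph{The maximum rate of convergence of discrete approximations for
stochastic differential equations}, Lecture Notes in Control and
Inform. Sci. 25, Springer, 1980, 162--171.

\bibitem{CO} D. Crisan and S. Ortiz-Latorre,
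\emph{A high order time discretization of the solution of the
non-linear filtering problem}, Stoch. Partial Differ. Equ. Anal.
Comput. 8 (2020), 693--760.

\bibitem{FL} P. Florchinger and F. Le Gland,
\emph{Time-discretization of the Zakai equation for diffusion processes
observed in correlated noise}, Stochastics Stochastics Rep. 35 (1991),
233--256.

\bibitem{FRS} J. Foster, G. dos Reis and C. Strange,
\emph{High order splitting methods for SDEs satisfying a commutativity
condition}, SIAM J. Numer. Anal. 62 (2024), 500--532.

\bibitem{FO} P. Friz and H. Oberhauser,
\emph{On the splitting-up method for rough (partial) differential
equations}, J. Differential Equations 251 (2011), 316--338.

\bibitem{FV} P. Friz and N. Victoir,
\emph{Multidimensional Stochastic Processes as Rough Paths},
Cambridge Univ. Press, 2010.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. Krylov,
\emph{On the solvability of degenerate stochastic partial differential
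equations in Sobolev spaces}, Stoch. Partial Differ. Equ. Anal. Comput.
3 (2015), 52--83.

\bibitem{GoK} D. Goldman and T. J. Kaper,
\emph{$N$th-order operator splitting schemes and nonreversible
systems}, SIAM J. Numer. Anal. 33 (1996), 349--367.

\bibitem{GK1} I. Gy\"ongy and N. Krylov,
\emph{On the splitting-up method and stochastic partial differential
equations}, Ann. Probab. 31 (2003), 564--591.

\bibitem{GK2} I. Gy\"ongy and N. Krylov,
\emph{An accelerated splitting-up method for parabolic equations},
SIAM J. Math. Anal. 37 (2005), 1070--1097.

\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner,
\emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

\bibitem{HO} E. Hansen and A. Ostermann,
\emph{High order splitting methods for analytic semigroups exist},
BIT 49 (2009), 527--542.

\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces},
Cambridge Univ. Press, 1997.

\bibitem{KP} P. E. Kloeden and E. Platen,
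\emph{Numerical Solution of Stochastic Differential Equations},
Springer, 1992.

\bibitem{Kr} A. J. Krener,
\emph{A generalization of Chow's theorem and the bang-bang theorem to
nonlinear control problems}, SIAM J. Control 12 (1974), 43--52.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii,
\emph{Characteristics of degenerating second-order parabolic It\^o
equations}, J. Soviet Math. 32 (1986), 336--348.

\bibitem{Ku} H. Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge Univ. Press, 1990.

\bibitem{LQZ} M. Ledoux, Z. Qian and T. Zhang,
\emph{Large deviations and support theorem for diffusion processes via
rough paths}, Stochastic Process. Appl. 102 (2002), 265--283.

\bibitem{LV} T. Lyons and N. Victoir, \emph{Cubature on Wiener space},
Proc. R. Soc. Lond. A 460 (2004), 169--198.

\bibitem{MG} T. M\"uller-Gronbach,
\emph{Optimal pointwise approximation of SDEs based on Brownian motion
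at discrete points}, Ann. Appl. Probab. 14 (2004), 1605--1642.

\bibitem{Sh} Q. Sheng,
\emph{Solving linear partial differential equations by exponential
splitting}, IMA J. Numer. Anal. 9 (1989), 199--212.

\bibitem{Su} M. Suzuki,
\emph{General theory of fractal path integrals with applications to
many-body theories and statistical physics}, J. Math. Phys. 32 (1991),
400--407.

\end{thebibliography}

\end{document}
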